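# Drinfeld generators of affine iquantum groups by normal ordering

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lu and Pan proved that the iHopf isomorphism from a quantum affine Borel algebra onto a quasi-split affine iquantum group sends Drinfeld generators to Drinfeld generators. We give a short proof that is uniform in all types. It uses no higher-rank formula for the relative braid symmetries, and no coproduct or pairing formula for affine root vectors.

## 1. Introduction

The Drinfeld generators $B_{i,n}$ and $\Theta_{i,m}$ of a quasi-split affine iquantum group $U^\imath$ were constructed type by type in [LW, Z1, LWZ, LPWZ], following [BK]. Chen, Lu, Pan, Ruan and Wang [C1] constructed an isomorphism $\Phi:(H,*)\to U^\imath$, where $H$ is the Borel subalgebra of the quantum group and $*$ is a deformed product. A closely related star product was found earlier by Kolb and Yakimov [KY1].

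The main theorem of Lu and Pan [LP, Theorem A] says that $\Phi$ matches the two families of Drinfeld generators. They deduce a factorization of $\Theta_i(z)$ [LP, Theorem B], previously known in the classical split types and in type AIII [P, LiP1, LiP2]. Theirs is the only proof of Theorem A that I know. It has two substantial inputs.

1. The compatibility of $\Phi$ with the braid group actions [C2, Theorem 3.7]. This extends the case of generators [C1, Theorem C], which is proved case by case.
2. Damiani's formulas for the coproducts of real and imaginary root vectors, and for the Hopf pairing between them.

**What is new** is a proof of Theorem A, in full generality, that assumes neither input.

- We prove the first input directly (Proposition 6). The subspace $\Phi(U^+)$ consists of the elements of $U^\imath$ whose normally ordered form contains no $K_\mu$ with $\mu\ne0$. On the relevant elements, the formula defining the relative braid symmetries preserves this property. No coefficient of the quasi K-matrix is needed.
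- We avoid the second input. After a translation, each star product we need is an ordinary product, or differs from one by a commutator with some $F_j$. Drinfeld's relations give that commutator.

Apart from the constructions of the objects in the statement, we use only standard facts about $U_v(\widehat{\mathfrak g})$, listed in Section 2. Section 6 deduces Theorem B, and only there is a coproduct estimate used.

Like [LP], we do not reprove that the Drinfeld relations are a complete set of relations. Theorems C and D of [LP] concern a different construction, based on the Drinfeld coproduct (see also [ALPV]), and are not treated here.

Some of our tools are borrowed. Lemma 2 is a normally ordered form of the embedding and coaction in [C1]. Tracking Cartan exponents in a triangular decomposition goes back to Letzter and is central in [KY1, KY2]. Lemmas 4 and 5 are standard, and we include proofs. Reduction by translations is Beck's device [Be] and is also used in [LP].

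## 2. Setting and statement

We use the normalizations of [LP], which differ from those of [Lu, Be, WZ, Z2] by rescaling generators.

### 2.1. The quantum group

Let $I=I_0\cup\{0\}$ be an untwisted affine Dynkin diagram, with Cartan matrix $(c_{ij})$, root lattice $Q$, null root $\delta$ and extended Weyl group $\widetilde W$. Let $\tau$ be a diagram automorphism with $\tau^2=1$ and $\tau0=0$. Put $q_{ij}=v^{(\alpha_i,\alpha_j)}$ and $v_i=q_{ii}^{1/2}$.

The $\mathbb Q(v^{1/2})$-algebra $U$ is generated by $E_i,F_i$, of weights $\pm\alpha_i$, and commuting group-like elements $K_\mu,K'_\mu$ ($\mu\in Q$). The relations are the Serre relations and
$$[F_i,E_j]=\delta_{ij}\frac{K_i-K_i'}{v_i-v_i^{-1}},\qquad K_\mu xK_{-\mu}=K'_{-\mu}xK'_\mu=v^{(\mu,\operatorname{wt}x)}x .$$
We have $\Delta E_i=E_i\otimes1+K_i\otimes E_i$ and $\Delta F_i=1\otimes F_i+F_i\otimes K_i'$. The algebra $U=U^+\otimes U^0\otimes U^-$ has no zero divisors.

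Let $\omega$ be the involution $E_i\leftrightarrow F_i$, $K_\mu\leftrightarrow K'_\mu$. Put $H=\bigoplus_\mu U^+K_\mu$ and $H^-=\omega(H)$. Let $\varphi$ be the symmetric Hopf pairing on $H$ with
$$\varphi(E_i,E_j)=\frac{\delta_{ij}}{v_i-v_i^{-1}},\qquad \varphi(K_\mu,K_\nu)=v^{(\mu,\nu)},$$
for which distinct weights are orthogonal. Then $U$ is the Drinfeld double of $H$. In Sweedler notation, with sums omitted,
$$\varphi(a_{(1)},b_{(2)})\,\omega(b_{(1)})\,a_{(2)}=\varphi(a_{(2)},b_{(1)})\,a_{(1)}\,\omega(b_{(2)})\qquad(a,b\in H).\tag{1}$$

Lusztig's automorphisms $T_i$ commute with $\omega$. They are given by $T_iK_\mu=K_{s_i\mu}$, $T_iF_i=v_iK_i^{-1}E_i$ and
$$T_iE_j=\sum_{k+l=-c_{ij}}(-1)^kv_i^{k+c_{ij}/2}E_i^{(k)}E_jE_i^{(l)}\qquad(j\ne i).$$
They define $T_\sigma$ for $\sigma\in\widetilde W$. We use three facts [Lu, 3.1.6, §38.1, 40.1.2; Ja, 8.20].

- **(L1)** If $\sigma\alpha_i>0$, then $T_\sigma E_i$ and $T_{\sigma^{-1}}^{-1}E_i$ lie in $U^+$. Both equal $E_j$ if $\sigma\alpha_i=\alpha_j$.
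- **(L2)** If $x$ and $T_ix$ lie in $U^+$, then $[F_i,x]\in U^+K_i$.
- **(L3)** $U^+=\sum_{n\ge0}(U^+\cap T_iU^+)E_i^n$.

If $\sigma\alpha_i<0$, then $T_\sigma=T_{\sigma s_i}T_i$, so (L1) gives $T_\sigma F_i\in H$ and $T_\sigma E_i\in H^-$.

Besides the weight, $U$ has a second $Q$-grading, which we call the *degree*:
$$\deg F_i=0,\qquad \deg E_i=\deg K_i=\deg K_i'=\alpha_i .$$
The map $T_\sigma$ acts on weights and on degrees by $\sigma$. Since $U^+K_\mu$ is the part of $H$ on which $\deg-\operatorname{wt}=\mu$, we have
$$H\cap T_\sigma^{-1}H=\bigoplus_\mu K_\mu\,(U^+\cap T_\sigma^{-1}U^+).\tag{2}$$

### 2.2. The iquantum group

Fix nonzero scalars $\varsigma_i=\varsigma_{\tau i}$. The subalgebra $U^\imath\subset U$ is generated by the $B_i$ and $\mathbb K_i^{\pm1}$, where
$$B_i=F_i+\varsigma_iE_{\tau i}K_i',\qquad \mathbb K_i=q_{i,\tau i}^{1/2}\,\varsigma_iK_iK'_{\tau i}.$$
Define $\mathbb K_\mu$ multiplicatively. On $H$ put
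$$a*b=\varphi(\tau b_{(2)},a_{(1)})\,a_{(2)}b_{(1)},\qquad \mathbb H_\mu=v^{(\mu,\tau\mu)/2}K_\mu .$$
The isomorphism $\Phi:(H,*)\to U^\imath$ of [C1] sends $E_i\mapsto B_i$ and $K_i\mapsto\varsigma_iK_{\tau i}K_i'$. The definition of $*$ gives $\mathbb H_\mu*\mathbb H_\nu=\mathbb H_{\mu+\nu}$, and $K_\mu*x=K_\mu x$ for $x\in U^+$. Hence
$$\Phi(K_\mu x)=v^{-(\mu,\tau\mu)/2}\,\mathbb K_{\tau\mu}\Phi(x)\qquad(x\in U^+).\tag{3}$$

For $i\in I$ let $J=\{i,\tau i\}$. Let $U_J^+$ be the subalgebra generated by $E_i,E_{\tau i}$, let $Q_J=\mathbb Z\alpha_i+\mathbb Z\alpha_{\tau i}$, and let $r_i$ be the longest element of $\langle s_i,s_{\tau i}\rangle$. For $j\in J$ define $j'\in J$ by $r_i\alpha_j=-\alpha_{j'}$. By (L1),
$$T_{r_i}F_j=v_iK_{j'}^{-1}E_{j'},\qquad T_{r_i}^{-1}E_j=v_i^{-1}K_{j'}^{-1}F_{j'},\qquad T_{r_i}^{-1}F_j=v_iE_{j'}K_{j'}'^{-1}.\tag{4}$$

For $\varsigma_k=q_{k,\tau k}^{-1/2}$ ($k\in I$), the relative braid symmetry $\mathbf T_i\in\operatorname{Aut}U^\imath$ of [WZ, Z2] is defined by
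$$\mathbf T_i^{-1}(b)=\Upsilon_i\,T_{r_i}^{-1}(b)\,\Upsilon_i^{-1}.\tag{5}$$
Here $\Upsilon_i$ is the rank one quasi K-matrix. We use only that it is a formal sum of weight vectors of $U_J^+$ with constant term $1$. Equation (5) is read weight by weight.

For other parameters, $\mathbf T_i$ is transported by rescaling $E_k,K_k,K_k'$ by scalars $a_k=a_{\tau k}$ in a field extension. This rescaling matches the $B_k$, the $\mathbb K_k$ and $\Phi$.

The $\mathbf T_i$ satisfy the braid relations, and $\mathbf T_i\mathbb K_\mu=\mathbb K_{r_i\mu}$. For $j\in J$ one has $\mathbf T_iB_j=v_iq_{i,\tau i}^{-1/2}\,\mathbb K_{j'}^{-1}B_{\tau j'}$ [WZ, Z2]. By (3) and (4), this rank one formula says
$$\mathbf T_iB_j=\Phi(T_{r_i}F_{\tau j})\qquad(j\in J).\tag{6}$$

Let $\widetilde W_\tau$ be the centralizer of $\tau$ in $\widetilde W$. Each $\sigma\in\widetilde W_\tau$ is a product $\pi r_{i_1}\cdots r_{i_n}$ in which lengths add, with $\pi$ a diagram automorphism commuting with $\tau$. Put $\mathbf T_\sigma=\pi\mathbf T_{i_1}\cdots\mathbf T_{i_n}$, where $\pi$ permutes the generators. If $\sigma\alpha_i<0$, the product can be chosen to end in $r_i$.

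### 2.3. Drinfeld generators

For $i\in I_0$ let $t_i\in\widetilde W$ be the translation with $t_i\alpha_j=\alpha_j-\delta_{ij}\delta$ for $j\in I_0$. Lengths add in products of the $t_i$. Put
$$\varpi_i=\prod_{j\in\{i,\tau i\}}t_j,\qquad t=\prod_{j\in I_0}t_j .$$
Choose signs $o(i)$, $i\in I_0$, that are opposite on adjacent nodes. Then $\eta=o(i)o(\tau i)$ does not depend on $i$. Put $C=K_\delta$, $C'=K'_\delta$ and $\mathcal C=\eta\mathbb K_\delta$. These elements are central. For $n\in\mathbb Z$ define
$$X^+_{i,n}=o(i)^nT_{t_i}^{-n}E_i,\qquad X^-_{i,n}=o(i)^nT_{t_i}^nF_i,\qquad B_{i,n}=o(i)^n\mathbf T_{\varpi_i}^{-n}B_i .$$
By (L1), $t_i$ may be replaced by $\varpi_i$ or by $t$ in the first two formulas.

Write $X^\pm_i(z)=\sum_nX^\pm_{i,n}z^n$, and similarly $B_i(z)$. Put $g_{ij}(z)=(1-q_{ij}^{-1}z)/(1-q_{ij}z)$. By Beck [Be], in the form recorded in [LP, §2.3], the imaginary root vectors $\psi_{i,m}\in U^+$ have weight $m\delta$ and are fixed by $T_t$. With $\psi_i(z)=1+\sum_{m\ge1}\psi_{i,m}z^m$, we have
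$$[F_j,X^+_{i,m}]=\delta_{ij}\frac{K_i\psi_{i,m}}{v_i-v_i^{-1}}\qquad(m\ge1),\tag{D1}$$
$$(w-q_{ij}z)X_i^+(z)X_j^+(w)=(q_{ij}w-z)X_j^+(w)X_i^+(z),\tag{D2}$$
$$\psi_i(z)X_j^+(w)=g_{ij}(z/w)X_j^+(w)\psi_i(z),\tag{D3}$$
$$\psi_i(z)X_j^-(w)=g_{ij}(Cz/w)^{-1}X_j^-(w)\psi_i(z).\tag{D4}$$

The real root vectors of $H$ are
$$\theta_{i,n}=X^+_{i,n}\quad(n\ge0),\qquad \theta_{i,-s}=\eta^sX^-_{\tau i,s}=o(i)^sT_t^sF_{\tau i}\quad(s>0).$$
These are the elements $\theta_{i,n}$ of [LP, §3.3]. The extra factor $-v_i$ in the introduction of [LP] arises because $X^-_{j,s}$ is identified there with $-v_j^{-1}$ times ours.

About the series $\Theta_i(z)=1+\sum_{m\ge1}\Theta_{i,m}z^m$ we need only two of the defining relations of the Drinfeld presentation [LP, §2.5]. Put $\mathsf d(x)=\sum_{n\in\mathbb Z}x^n$, $\gamma_i=q_{i,\tau i}^{-1/2}/(v_i-v_i^{-1})$ and
$$N_{ij}(z,w)=B_i(z)B_j(w)-\delta_{j,\tau i}\,\gamma_i\,\mathsf d(\mathcal Czw)\,\mathbb K_i\Theta_j(w).$$
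The two relations are
$$(w-q_{ij}z)N_{ij}(z,w)=(q_{ij}w-z)N_{ji}(w,z),\tag{R1}$$
$$g_{ij}(z/w)^{-1}\,\Theta_i(z)B_j(w)=g_{i,\tau j}(\mathcal Czw)^{-1}\,B_j(w)\Theta_i(z).\tag{R2}$$

**Theorem 1** ([LP, Theorem A]). *For $i\in I_0$, $n\in\mathbb Z$ and $m\ge1$,*
$$\Phi(\mathbb H_i)=\mathbb K_{\tau i},\qquad\Phi(\eta C)=\mathcal C,\qquad\Phi(\theta_{i,n})=B_{i,n},\qquad\Phi(\psi_{i,m})=\Theta_{i,m}.$$
*More precisely, the series $\Phi(\psi_i(z))$ form the unique solution of (R1) and (R2) in $1+zU^\imath[[z]]$.*

The first two equalities are instances of (3). Our proof does not assume that (R1) and (R2) have a solution.

## 3. Normal ordering

Let $\varepsilon$ be the counit of $U$, and put $\kappa=\varepsilon\circ\Phi$.

**Lemma 2.** *For $a\in H$,*
$$\Delta\Phi(a)=\Phi(a_{(2)})\otimes\tau(a_{(3)})\,\omega(a_{(1)}),\qquad \Phi(a)=\kappa(a_{(2)})\,\tau(a_{(3)})\,\omega(a_{(1)}).$$

*Proof.* Let $\Psi(a)$ be the right side of the first formula. Since $\Phi$ is multiplicative for $*$,
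$$\Psi(a)\Psi(b)=\Phi(a_{(3)}b_{(2)})\otimes\tau(a_{(4)})\,\Big[\varphi(\tau b_{(3)},a_{(2)})\,\omega(a_{(1)})\,\tau(b_{(4)})\Big]\,\omega(b_{(1)}).$$
By (1), the bracket equals $\varphi(\tau b_{(4)},a_{(1)})\,\tau(b_{(3)})\,\omega(a_{(2)})$. The whole expression is then $\Psi(a*b)$.

The homomorphisms $\Psi$ and $\Delta\Phi$ agree on $K_\mu$, because $\Phi(K_\mu)$ is a multiple of $K_{\tau\mu}K'_\mu$. Both send $E_i$ to $1\otimes F_i+B_i\otimes K_i'+\Phi(K_i)\otimes E_{\tau i}K_i'$. So they are equal. Applying $\varepsilon\otimes1$ gives the second formula. ∎

For $x\in U^+$, the terms $x_{(1)}\otimes x_{(2)}\otimes x_{(3)}$ lie in the spaces $U^+K_{\beta+\gamma}\otimes U^+_\beta K_\gamma\otimes U^+_\gamma$ with $\beta,\gamma\ge0$. For such a term,
$$\tau(x_{(3)})\,\omega(x_{(1)})\ \text{ lies in }U^+H^-\text{ and has degree }\beta+\gamma+\tau\gamma.\tag{7}$$

**Corollary 3.** *We have $\Phi(U^+)=U^\imath\cap U^+H^-$. For $x\in U^+$, the degree zero component of $\Phi(x)$ is $\omega(x)$.*

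*Proof.* The triangular decomposition gives $U=\bigoplus_\mu K_\mu U^+H^-$. By (3) and (7), $\Phi(K_\mu U^+)\subset K_{\tau\mu}U^+H^-$. This proves the first claim. The degree in (7) vanishes only for the term $x\otimes1\otimes1$, which proves the second. ∎

## 4. The isomorphism intertwines the braid actions

**Lemma 4.** *Let $\sigma=\sigma'\sigma''$ in $\widetilde W$, with lengths adding. If $x$ and $T_\sigma x$ lie in $U^+$, then so does $T_{\sigma''}x$. The same holds with $H$ in place of $U^+$.*

*Proof.* By (2) and induction, it suffices to treat $U^+$ and $\sigma'=s_i$. By (L3), write $T_\sigma x=\sum_nT_i(y_n)E_i^n$ with $y_n\in U^+$. Then
$$T_{\sigma''}x=\sum_ny_n\,(v_i^{-1}K_i^{-1}F_i)^n .$$
On the other hand, every $T_{\sigma''}E_j$ lies in $U^+$ or in $H^-$. So $T_{\sigma''}x$ lies in the subalgebra $\bigoplus_{\mu\ge0}U^+K_\mu H^-$. Hence $y_n=0$ for $n>0$. ∎

Fix $i\in I$ and $J=\{i,\tau i\}$. Write $T=T_{r_i}$ and $R_i=U^+\cap TU^+$. The algebra $R_i$ is $\tau$-stable.

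**Lemma 5.** *We have $U^+=U_J^+R_i$ and $\Delta R_i\subset H\otimes R_i$. The only weight vectors of $R_i$ with weight in $Q_J$ are the scalars.*

*Proof.* Let $R$ be the smallest subalgebra that contains the $E_k$ with $k\notin J$ and is stable under the maps
$$\operatorname{ad}E_j:x\mapsto E_jx-K_jxK_j^{-1}E_j\qquad(j\in J).$$
By construction $U^+=U_J^+R=RU_J^+$, and the assertion about weights holds for $R$. The identity $\Delta(\operatorname{ad}(a)x)=a_{(1)}x_{(1)}S(a_{(3)})\otimes\operatorname{ad}(a_{(2)})x_{(2)}$, where $S$ is the antipode, gives $\Delta R\subset H\otimes R$. It remains to show that $R=R_i$.

By (L1), $E_k\in R_i$ for $k\notin J$. If $x=Ty\in R_i$ and $j\in J$, then (4) gives
$$T^{-1}\big((\operatorname{ad}E_j)x\big)=v_i^{-1}K_{j'}^{-1}[F_{j'},y].$$
Lemma 4 gives $T_{j'}y\in U^+$, so this element lies in $U^+$ by (L2). Thus $R\subset R_i$.

Conversely, write $x\in R_i$ as $\sum_nx_nu_n$, where $x_n\in R$ and $(u_n)$ is a basis of $U_J^+$ with $u_0=1$. The $T^{-1}x_n$ lie in $U^+$. By (4), the $T^{-1}u_n$ are linearly independent elements of $U^0U^-$. Since $T^{-1}x\in U^+$, the triangular decomposition forces $x=x_0\in R$. ∎

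**Proposition 6** (cf. [C2, Theorem 3.7]). *Let $\sigma\in\widetilde W_\tau$. If $x$ and $T_\sigma x$ lie in $H$, then $\mathbf T_\sigma\Phi(x)=\Phi(T_\sigma x)$.*

*Proof.* We may take the parameters for which (5) holds. Diagram automorphisms commuting with $\tau$ commute with $\Phi$, so Lemma 4 reduces the claim to $\sigma=r_i$. By (2) and (3), it then suffices to show that
$$\mathbf T_i^{-1}\Phi(x)=\Phi(T^{-1}x)\qquad(x\in R_i).$$

Consider the algebra $L=T^{-1}H^-$. It contains $U_J^+$ by (4). Since $U^-=\omega(U_J^+)\,\omega(R_i)$ and $T^{-1}\omega(R_i)\subset U^-$, equation (4) also gives $L\subset U^+H^-$. Therefore $U^+L$ lies in $U^+H^-$ and is stable under left and right multiplication by $U_J^+$.

Lemmas 2 and 5 give $\Phi(x)\in R_iH^-$, so $T^{-1}\Phi(x)\in U^+L$. It follows that
$$\mathbf T_i^{-1}\Phi(x)=\Upsilon_i\,T^{-1}\Phi(x)\,\Upsilon_i^{-1}\in U^+H^-.$$
By Corollary 3, this element is $\Phi(y)$ for some $y\in U^+$, and its degree zero component is $\omega(y)$.

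We compute that component directly. In (7), $\beta+\gamma$ is a weight of $R_i$, so it is zero or lies outside $Q_J$. Hence all degrees occurring in $\Phi(x)-\omega(x)$ lie outside $Q_J$. Both $T^{-1}$ and conjugation by $\Upsilon_i$ preserve degrees modulo $Q_J$, so only $\omega(x)$ contributes. Since $T^{-1}\omega(x)$ has degree zero and $\Upsilon_i^{\pm1}-1$ has only positive degrees, the component is $T^{-1}\omega(x)=\omega(T^{-1}x)$. Thus $y=T^{-1}x$. ∎

## 5. Proof of Theorem 1

### Step 1. Real root vectors

Let $\sigma$ be $\varpi_i$ or $t$. For $n\ge0$, Proposition 6 gives $\mathbf T_\sigma^{-n}B_i=\Phi(T_\sigma^{-n}E_i)$. For $s>0$, write $\sigma^s=\sigma'r_i$ with lengths adding. By (6) and Proposition 6,
$$\mathbf T_\sigma^sB_i=\mathbf T_{\sigma'}\Phi(T_{r_i}F_{\tau i})=\Phi(T_\sigma^sF_{\tau i}).$$
Thus $o(i)^n\mathbf T_\sigma^{-n}B_i=\Phi(\theta_{i,n})$ for all $n\in\mathbb Z$. Taking $\sigma=\varpi_i$ proves $B_{i,n}=\Phi(\theta_{i,n})$.

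Put $P_i(z)=\sum_mP_{i,m}z^m=\Phi(\psi_i(z))$, so that $P_{i,0}=1$ and $P_{i,m}=0$ for $m<0$. Put $\mathbf S=\mathbf T_t^{-1}$. The case $\sigma=t$ above and Proposition 6 give
$$\mathbf SB_{i,n}=o(i)B_{i,n+1},\qquad\mathbf SP_{i,m}=P_{i,m},\qquad\mathbf S\mathbb K_i=\eta\,\mathbb K_i\mathcal C,\qquad\mathbf S\mathcal C=\mathcal C.\tag{8}$$

### Step 2. Multiplication by a generator

For $x\in U^+$ put $\rho=\varphi(x_{(2)},E_{\tau j})\,x_{(1)}\in H$ and $\lambda=\varphi(x_{(1)},E_{\tau j})\,x_{(2)}\in U^+$. The definition of $*$ and equation (1) give
$$E_j*x=E_jx+\rho,\qquad x*E_j=xE_j+\lambda K_j,\qquad[F_{\tau j},x]=\rho-K'_{\tau j}\lambda .$$
If $[F_{\tau j},x]\in H$, then $\lambda=0$, and so
$$E_j*x=E_jx+[F_{\tau j},x],\qquad x*E_j=xE_j.\tag{9}$$

### Step 3. The series $P_i$ satisfy (R1)

With $P$ in place of $\Theta$, the coefficient of $z^kw^l$ in $N_{ij}(z,w)$ is
$$N_{ij}^{k,l}=B_{i,k}B_{j,l}-\delta_{j,\tau i}\,\gamma_i\,\mathbb K_i\,\mathcal C^kP_{j,l-k}.$$
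By (8), $\mathbf SN_{ij}^{k,l}=o(i)o(j)N_{ij}^{k+1,l+1}$ for all $k,l\in\mathbb Z$. We claim that
$$N_{ij}^{k,l}=\Phi(X^+_{i,k}X^+_{j,l})\qquad(k,l\ge0).\tag{10}$$

For $k=l=0$, this follows from (3) and $E_i*E_j=E_iE_j+\delta_{j,\tau i}K_j/(v_i-v_i^{-1})$. If exactly one of $k,l$ is zero, it follows from (9), (D1) and (3). Applying powers of $\mathbf S$ and using Proposition 6 gives all other cases.

Each coefficient of (R1) is a linear relation among four of the $N$'s. A power of $\mathbf S$ makes all their upper indices nonnegative. By (10), the resulting relation is the image under $\Phi$ of a coefficient of (D2). Hence (R1) holds.

### Step 4. The series $P_i$ satisfy (R2)

By (8), it suffices to compare the coefficients of $w^0$. Write $g_{ij}(z)^{-1}=\sum_{s\ge0}f_sz^s$ and $g_{i,\tau j}(z)^{-1}=\sum_{s\ge0}h_sz^s$. We must show
$$\sum_{s\ge0}f_sz^s\,P_i(z)B_{j,s}=\sum_{s\ge0}h_s(\mathcal Cz)^s\,B_{j,-s}P_i(z).\tag{11}$$
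We show that both sides equal $\Phi(E_j\psi_i(z))$. By (D4),
$$[F_{\tau j},\psi_i(z)]=-\sum_{s\ge1}h_s(Cz)^sX^-_{\tau j,s}\,\psi_i(z)\in H[[z]],\tag{12}$$
so (9) applies to each $\psi_{i,m}$.

*The left side.* By (9), $P_i(z)B_j=\Phi(\psi_i(z)E_j)$. Applying $\mathbf S^s$ gives $P_i(z)B_{j,s}=\Phi(\psi_i(z)X^+_{j,s})$ for $s\ge0$. By (D3), the left side of (11) is therefore $\Phi(E_j\psi_i(z))$.

*The right side.* For $s\ge1$, write $t^s=\sigma'r_j$ with lengths adding. Put $a=T_{r_j}F_{\tau j}$ and $y=T_{r_j}\psi_{i,m}$. Lemma 4 gives $y\in R_j$. By (4), the weights of the $a_{(1)}$ lie in $\mathbb Z\alpha_j+\mathbb Z\alpha_{\tau j}$. By Lemma 5, only the term $y\otimes1$ of $\Delta y$ can then contribute to $a*y$, so $a*y=ay$. Applying $\mathbf T_{\sigma'}\Phi$ and Proposition 6 gives
$$\mathcal C^sB_{j,-s}P_{i,m}=\Phi(C^sX^-_{\tau j,s}\psi_{i,m}).$$
By (12), the terms with $s\ge1$ on the right of (11) sum to $-\Phi([F_{\tau j},\psi_i(z)])$. By (9), the term with $s=0$ is $\Phi(E_j\psi_i(z)+[F_{\tau j},\psi_i(z)])$. The total is $\Phi(E_j\psi_i(z))$, which proves (11).

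### Step 5. Uniqueness

Let $D_i(z)=\sum_{m\ge1}D_{i,m}z^m$ be the difference of two solutions, and put $q=q_{i,\tau i}$. The $D_i$ satisfy (R2), and (R1) gives
$$\mathsf d(\mathcal Czw)\Big((w-qz)\,\mathbb K_iD_{\tau i}(w)-(qw-z)\,\mathbb K_{\tau i}D_i(z)\Big)=0.\tag{13}$$
The coefficients of $z^0w^n$ for $n\ge1$ give $qD_{i,n+1}=\mathcal CD_{i,n-1}$ for every $i$. So $D_{i,2}=0$, and it suffices to prove $D_{i,1}=0$.

Take $j=i$ in (R2). The coefficient of $z$ shows that $D_{i,1}$ commutes with $B_i(w)$. The coefficient of $z^2w$ then gives
$$D_{i,1}\Big((v_i^2-v_i^{-2})B_{i,2}-(q-q^{-1})\,\mathcal CB_{i,0}\Big)=0.$$
By Step 1, the second factor is the image under $\Phi$ of a nonzero element. Since $U$ has no zero divisors, $D_{i,1}=0$. Hence $\Theta_i(z)=P_i(z)$, and Theorem 1 is proved. ∎

## 6. The factorization theorem

Let $\mathcal B\subset U$ be the subalgebra generated by $U^0$ and all $X^+_{i,n}$, $\psi_{i,m}$ and $\omega(\psi_{i,m})$. Let $\mathcal B_+$ be the span of its weight vectors with weight outside $\mathbb Z\delta$. This is an ideal of $\mathcal B$.

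Write $\psi_i^-(z^{-1})=\omega(\psi_i(z))$. A subscript on a central element indicates its tensor factor. For $\delta=\sum_ka_k\alpha_k$, put
$$c=\varepsilon(\mathcal C)=\eta\prod_{k\in I}\big(q_{k,\tau k}^{1/2}\,\varsigma_k\big)^{a_k}.$$
Then $\mathcal C=c\,CC'$, and $c$ is the scalar $\chi(\mathcal C)$ of [LP].

As in [LP], we now use Damiani's estimate [Da1, Da2] (see also [EKP]):
$$\Delta\psi_i(z)\in\psi_i(z)\otimes\psi_i(zC_1)+\big(\omega(\mathcal B_+)\otimes\mathcal B_+\big)[[z]].\tag{14}$$

**Corollary 7** ([LP, Theorem B]). *We have*
$$\Delta\Theta_i(z)\equiv\Theta_i(zC_2')\otimes\psi_{\tau i}(z\,\mathcal C_1C_2')\,\psi_i^-(z^{-1})\pmod{(U\otimes\mathcal B_+)[[z]]},$$
$$\Theta_i(z)\equiv\frac{1-cC'^2z^2}{1-q_{i,\tau i}^{-1}\,cC'^2z^2}\;\psi_{\tau i}(cC'z)\,\psi_i^-(z^{-1})\pmod{\mathcal B_+[[z]]}.$$

In [LP] the argument of $\psi_{\tau i}$ in the coproduct formula is printed as $\chi(\mathcal C)z\,\mathcal C_1C_2'$. This agrees with ours when their $\mathcal C_1$ is read as $CC'\otimes1$, a reading forced by the counit axiom.

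*Proof.* By (14) and coassociativity, the twice iterated coproduct of $\psi_i(z)$ has coefficients in $\omega(\mathcal B)\otimes H\otimes\mathcal B$. Its component with both outer weights in $\mathbb Z\delta$ is
$$\psi_i(z)\otimes\psi_i(zC_1)\otimes\psi_i(zC_1C_2).$$
In the first formula of Lemma 2, all other components contribute to $U\otimes\mathcal B_+$. Since $\tau\psi_i(z)=\psi_{\tau i}(\eta z)$ by (D1), Theorem 1 gives the first congruence.

The second follows by applying $\varepsilon\otimes1$, once we know $e_n=\varepsilon(\Theta_{i,n})$. The product $*$ respects weights modulo $(1+\tau)Q$, and the character $\kappa$ kills every $E_k$. So $\kappa$ vanishes on weights outside $(1+\tau)Q$. This lattice is $t$-stable and contains neither $\delta$ nor any simple root. Hence $e_1=0$, and $\varepsilon(B_{j,n})=0$ for all $j,n$.

Now apply $\varepsilon$ to (R1) for the pair $(\tau i,i)$. With $q=q_{i,\tau i}$, the coefficient of $z^0w^n$ gives
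$$e_{n-1}-qc^{-1}e_{n+1}=q\,\delta_{n,1}\qquad(n\ge1).$$
Together with $e_0=1$ and $e_1=0$, this yields $\sum_ne_nz^n=(1-cz^2)/(1-q^{-1}cz^2)$. ∎
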